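\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A simpler proof of the validity of the nonlinear Schr\"odinger approximation for quasilinear dispersive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He{\ss} justified the nonlinear Schr\"odinger (NLS) approximation for a class of dispersive systems whose quadratic term may lose any number of derivatives. His argument uses two normal form transformations and an infinite series of corrections to the energy. We give a self-contained proof with one transformation and one explicit energy. The energy contains a monotone weight, whose commutator with the flow absorbs both the terms that lose derivatives and the terms caused by the resonances. The proof includes the construction of the solutions and needs slightly weaker hypotheses.
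\end{abstract}

\section{Introduction}

The envelope of a small wave packet in a dispersive medium is expected to obey an NLS equation; see \cite{SU17} for background. This is particularly hard to prove if the quadratic term has as many derivatives as the linear one. A typical example is the beam equation
\[
\partial_t^2u=-\partial_x^4u-\partial_x^4u^2,\qquad x,t,u(x,t)\in\R .
\]
It is the case $\omega(k)=\rho(k)=k|k|$ of the system
\begin{equation}\label{QDS}
\partial_tu=-i\omega v,\qquad \partial_tv=-i\omega u-i\rho u^2,
\end{equation}
in which $\omega$ and $\rho$ are Fourier multipliers with odd real symbols. For a wave number $k_0>0$ put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$ and
\[
\eps\psi_{NLS}(x,t)=\eps A\big(\eps(x-c_gt),\eps^2t\big)e^{i(k_0x-\omega_0t)}+c.c.,\qquad 0<\eps\ll1 .
\]
Formally, the amplitude $A(X,T)$ has to solve
\begin{equation}\label{NLS}
\partial_TA=i\,\frac{\omega''(k_0)}2\,\partial_X^2A+i\nu_2(k_0)A|A|^2,
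\end{equation}
with the real coefficient \eqref{nu2}. Our subject is the main theorem of \cite{H20}.

\begin{theorem}\label{main}
Let $\omega,\rho,k_0$ be as in Section \ref{class}, and let $s_A\ge7$ and $C_1,T_0>0$. There are $\eps_0,C_2>0$ with the following property. If $A\in C([0,T_0],H^{s_A}(\R,\C))$ solves \eqref{NLS}, $\sup_T\|A(\cdot,T)\|_{H^{s_A}}\le C_1$ and $0<\eps<\eps_0$, then \eqref{QDS} has a solution with $u,v\in C([0,T_0/\eps^2],H^{s_A}(\R,\R))$ and
\[
\sup_{t\in[0,T_0/\eps^2]}\|u(\cdot,t)-\eps\psi_{NLS}(\cdot,t)\|_{H^{s_A}}\le C_2\,\eps^{3/2}.
\]
\end{theorem}

The equation for the error contains terms of size $\eps$, which have to be controlled for a time $\eps^{-2}$. The usual remedy is a normal form transformation \cite{Sh85,K88}. It meets two obstacles.
\begin{itemize}
\item There are resonances at the wave numbers $0$ and $\pm k_0$. In \cite{H20}, which builds on \cite{DS06,DH18}, the error is rescaled near $k=0$. This creates new terms of size $\eps$, and a second transformation removes them.
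\item The quadratic term loses derivatives. A loss of up to one derivative was handled in \cite{SW11,CW17,D17,DH18}, in the last three papers by the modified energy method of \cite{HITW15}. For a larger loss, \cite{H20} expands the normal form to an order that grows with the loss and cancels the bad terms one at a time. Each cancellation produces further bad terms, so that in general an infinite series has to be summed.
\end{itemize}
Both obstacles are familiar from the water wave problem, where the NLS approximation was justified in \cite{TW12,DSW16,IT19,D19}. For Theorem \ref{main} we know of no proof other than that of \cite{H20} and the thesis \cite{H19}, to which several of its steps refer.

We treat both obstacles with one observation. The troublesome waves are the very long and the very short ones, and neither kind travels with the packet. In the frame of the packet, a solution of $\partial_tz=i\lambda(D)z$ with $\lambda'>0$ satisfies, for a slowly increasing weight $\phi$,
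\[
\frac{d}{dt}\int\phi\,|z|^2dx\approx-\int\phi'\,\big|\lambda'(D)^{1/2}z\big|^2dx .
\]
We take for $\phi'$ a smoothed version of $\eps^{-1}u^2$, so that $\phi$ is bounded. The right-hand side then dominates the bad terms, and they need not be cancelled. This makes the second transformation, the higher order expansions and the infinite series unnecessary. The energy has the same form however large the loss is.

Monotone weights go back to Kato \cite{Ka83} and Doi \cite{Do94}. Weights built from the solution are the basis of the bilinear virial identities of Planchon and Vega \cite{PV09}. Closest in method is the work of Ifrim and Tataru \cite{IT23}, who combine such identities with corrected energies for cubic quasilinear Schr\"odinger equations. The integrability of coefficients that are quadratic in the solution is also used in \cite{MMT14}, and in \cite{H20} itself. Playing different group velocities against a resonance is the principle of \cite{GMS09}. Our rescaling near $k=0$ is essentially the square root of the one in \cite{DS06,H20}, cf.\ also \cite{S98}.

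We proceed as follows. Section \ref{class} lists the hypotheses. In Section \ref{res} we write down an approximate solution, which consists of four multilinear terms. In Section \ref{err} we transform the error, define the energy and close the estimates. Nothing from the papers above is used without proof.

\medskip\noindent
{\bf Notation}. We use $\widehat a(k)=\frac1{2\pi}\int ae^{-ikx}dx$, $D=-i\partial_x$, $\jb k=(1+k^2)^{1/2}$ and $\Lambda=\jb D$. The spectrum of $a$ is the support of $\widehat a$. The norm and the scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Further, $\|a\|_{W^n}=\|\jb k^n\widehat a\|_{L^1}$ and $W=W^0$. Divided differences are written $\gamma^{[1]}(k,l)=\int_0^1\gamma'(l+\tau(k-l))\,d\tau$. For a scalar or matrix symbol $q$ we define $T_a(q)$ by
\[
\widehat{T_a(q)z}(k)=\int q(k,l)\,\widehat a(k-l)\,\widehat z(l)\,dl .
\]
Thus $T_a(1)z=az$. For real $a$ the adjoint is $T_a(q^*)$, where $q^*(k,l)=\overline{q(l,k)}{}^{\,T}$. Young's inequality gives
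\begin{equation}\label{young}
\|T_a(q)z\|\le\|q\|_{\infty}\|a\|_W\|z\| .
\end{equation}
The constants in $\lesssim$, $\sim$ and $\OO$ do not depend on $\eps$ or $t$, and they depend on $A$ only through $C_1$ and $T_0$. We always take $\eps$ sufficiently small.

\section{The general class of systems}\label{class}

The symbols $\omega$ and $\rho$ are odd and real, and their restrictions to $(0,\infty)$ extend to $C^3([0,\infty))$. Jumps at the origin are allowed, and $\omega'(0)$, $\rho'(0)$ denote one-sided derivatives. The indices $j,j',\mu$ run through $\pm1$. We assume:
\begin{itemize}
\item[(A1)] There is a $d\in\R$ such that, for large $k$, we have $|\omega^{(n)}(k)|+|\rho^{(n)}(k)|\lesssim k^{d-n}$ for $0\le n\le3$, and $|\omega(k)|\gtrsim k^d$. If $d>1$, also $|\omega'(k)|\gtrsim k^{d-1}$.
\item[(A2)] $\omega(nk_0)\ne\pm n\omega_0$ for $n=2,3,4$.
\item[(A3)] The functions $j\omega(k)-j'\omega(k-k_0)+\omega_0$ have no zeros outside $\{0,k_0\}$, and they stay away from zero as $|k|\to\infty$.
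\item[(A4)] One of the following holds; if both do, we use the first:
\[
\text{(N)}\quad\omega(0^+)\notin\{0,\pm2\omega_0\},\qquad\qquad
\text{(R)}\quad\rho(0^+)=0\ \text{ and }\ c_g\ne\pm\omega'(0).
\]
\end{itemize}
This covers the class of \cite[Section 2]{H20}. The degree conditions there give (A1) with $d=\deg(\omega)$, and (A2) is assumed there up to $n=5$. Condition (A3) is the restriction on the resonances, in the form in which it is used in \cite[Section 4.1]{H20}. Finally, \cite{H20} requires (R) if $\omega(0^+)=0$. Otherwise it requires (N), or (R) together with one more non-resonance condition.

Taking $k=k_0/2$ and $j'=-j$ in (A3) shows that $\omega_0\ne0$. Let $c_p=\omega_0/k_0$. For $d>0$ we put
\[
\kappa=\min(d,1),\qquad 2r=d-\kappa=\max(d-1,0).
\]
Then
\begin{equation}\label{cp}
|c_p\pm\omega'(k)|\gtrsim\jb k^{2r}\qquad\text{for large }|k| .
\end{equation}
For $d>1$ this follows from (A1). For $d\le1$ it follows from (A3) with $j=j'$, because $\omega(k)-\omega(k-k_0)=k_0\omega'(k)+o(1)$.

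\section{Residual estimates}\label{res}

From now on we work in the frame moving with velocity $c_g$. In the variables $U_j=(u-jv)/2$ the system is diagonal:
\begin{equation}\label{diag}
\partial_tU_j=i\lambda_jU_j+\tfrac{ij}2\rho u^2,\qquad u=U_++U_-,\qquad\lambda_j(k)=c_gk+j\omega(k).
\end{equation}
The carrier wave is now $e^{i\theta}$ with $\theta=k_0x+\lambda_-(k_0)t$. The residual of $\Psi=(\Psi_+,\Psi_-)$ is
\[
\Res_j=(\partial_t-i\lambda_j)\Psi_j-\tfrac{ij}2\rho\psi^2,\qquad\psi=\Psi_++\Psi_- .
\]
We fix a small $\delta<\min(1,k_0)/20$; in case (R) we require $\lambda_j'\ne0$ on $[0,\delta]$. Let
\[
I=\{k:||k|-k_0|\le\delta\},\quad\sigma(k)=\eps+||k|-k_0|,\quad
\vartheta(k)=\begin{cases}1&\text{in case (N)},\\ \min(1,\eps+|k|)^{1/2}&\text{in case (R)}.\end{cases}
\]
In both cases
\begin{equation}\label{rho}
|\rho(k)|\lesssim\vartheta(k)^2\jb k^d .
\end{equation}

\begin{lemma}\label{lemres}
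On $[0,T_0/\eps^2]$ there are a function $b=\eps B(\eps x,\eps^2t)e^{i\theta}+c.c.$, where $B$ has spectrum in $[-\delta/\eps,\delta/\eps]$, and a real $\Psi$ with spectrum in $[-5k_0,5k_0]$, such that for $n=0,1$
\begin{gather}
\|B\|_{H^4}+\|\partial_TB\|_{H^2}\lesssim1,\qquad\|b-\eps\psi_{NLS}\|_{H^{s_A}}\lesssim\eps^{3/2},\label{R1}\\
\|\sigma^nb\|_W\lesssim\eps^{1+n},\qquad\|(\partial_t-i\lambda_-)b\|_W\lesssim\eps^3,\label{R2}\\
\|\partial_t^n(\psi-b)\|_W+\eps^{1/2}\|\partial_t^n(\psi-b)\|\lesssim\eps^2,\label{R3}\\
\|\vartheta^{-1}\Res\|\lesssim\eps^{17/4}.\label{R4}
\end{gather}
\end{lemma}

\noindent\textbf{Proof.}
\textbf{a)} \emph{The ansatz.} For a symmetric function $m$ on $I^n$ write
\[
m[b](x)=\int_{I^n}m(k_1,\dots,k_n)\,\widehat b(k_1)\cdots\widehat b(k_n)\,e^{ikx}\,dk_1\cdots dk_n,\qquad k=k_1+\dots+k_n .
\]
On $I^n$ we put $\sigma=\sum\sigma(k_i)$ and $\Omega_j=j\omega(k)+\sum\omega(k_i)$. The set $I^n$ consists of cubes with centres $(\pm k_0,\dots,\pm k_0)$. A cube has \emph{index} $\alpha$ if $k=\alpha k_0$ at its centre. We look for
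\[
\Psi_j=\delta_{j,-1}\,b+\sum_{n=2}^4m_{n,j}[b],\qquad\partial_tb=i\lambda_-b+if[b],
\]
where $m_{n,j}$ has $n$ arguments, and $f$ has three arguments and vanishes for $k\notin I$. Then
\[
(\partial_t-i\lambda_j)\,m[b]=-i(\Omega_jm)[b]+i(m\star f)[b],
\]
where $m\star f$ is the symmetrization of $n\,m(k_1,\dots,k_{n-1},k_n+k_{n+1}+k_{n+2})f(k_n,k_{n+1},k_{n+2})$. Put $m_1=1$ and $m_n=m_{n,+}+m_{n,-}$. The cubic and quartic parts of $\psi^2$ have the multipliers $S_3=2\Sym(m_2\otimes1)$ and $S_4=\Sym(2m_3\otimes1+m_2\otimes m_2)$. With $G_j=\frac j2\rho(k)S_4-m_{2,j}\star f$ we get
\begin{equation}\label{resid}
\begin{aligned}
i\Res_j={}&\big(\Omega_jm_{2,j}+\tfrac j2\rho\big)[b]+\big(\Omega_jm_{3,j}+\tfrac j2\rho S_3-\delta_{j,-1}f\big)[b]+\big(\Omega_jm_{4,j}+G_j\big)[b]\\
&-(m_{3,j}\star f)[b]-(m_{4,j}\star f)[b]+\tfrac j2\rho\sum_{n+n'\ge5}m_n[b]\,m_{n'}[b].
\end{aligned}
\end{equation}
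Accordingly we choose
\[
m_{2,j}=-\frac{j\rho(k)}{2\Omega_j},\quad f=-\tfrac12\rho(k)\one_I(k)S_3,\quad m_{3,j}=-\frac{j\rho(k)S_3}{2\Omega_j},\quad m_{4,j}=-\frac{G_j}{\Omega_j+i\sigma^2},
\]
except that $m_{3,-}=0$ on the cubes of index $\pm1$. Changing the signs of all $k_i$ conjugates $m_{n,j}$ and $if$, so $b$ and $\Psi$ are real.

\textbf{b)} \emph{The multipliers.} By (A2) and $\omega_0\ne0$, the denominators stay away from zero for small $\delta$, unless the index is $0$ and $\omega(0^+)=0$. Consider this exceptional situation. Then (R) holds, and
\[
m_{2,j}=-\frac j2\,\frac{\rho(k)/k}{\omega^{[1]}(k_1,-k_2)+j\omega(k)/k}
\]
is Lipschitz, since the denominator is close to $c_g+j\omega'(0)$. If $\omega(0^+)\ne0$, then $m_{2,j}$ may jump at $k=0$, but
\[
m_2=\frac{\rho(k)\omega(k)}{(\omega(k_1)+\omega(k_2))^2-\omega(k)^2}
\]
does not. So $m_2$ is always Lipschitz, and $m_{2,j}$, $m_{3,j}$, $f$, $G_j$ are bounded. On a cube of index $\pm1$ we have $k\in I$ unless $\sigma>\delta$. Hence $f$ differs from its value at the centre by $\OO(\sigma)$. That value determines the coefficient in \eqref{NLS}:
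\begin{equation}\label{nu2}
\nu_2(k_0)=3f(k_0,k_0,-k_0)=-\rho(k_0)\Big(\frac{\rho(2k_0)\omega(2k_0)}{4\omega_0^2-\omega(2k_0)^2}+2m_2(k_0,-k_0)\Big).
\end{equation}
Here $m_2(k_0,-k_0)$ equals $\rho'(0)\omega'(0)/(c_g^2-\omega'(0)^2)$ if $\omega(0^+)=0$, and $-\rho(0^+)/\omega(0^+)$ otherwise. This agrees with \cite{H20}.

It remains to bound $m_{4,j}$ in the exceptional situation. There $\rho(k)=\OO(\sigma)$, and $m_{2,j}\star f$ differs from its value at the centre by $\OO(\sigma)$. This value is zero, because the function is odd and symmetric, and the centre is a permutation of its own negative. Thus $G_j=\OO(\sigma)$. Moreover $\Omega_j=(c_g+j\omega'(0))k+\OO(\sigma^2)$, whence $|\Omega_j+i\sigma^2|\gtrsim|k|+\eps^2$. In all cases, therefore,
\begin{equation}\label{m4}
|m_{4,j}|\lesssim1+\frac{\sigma}{|k|+\eps^2}.
\end{equation}
The same bound holds for $m_{4,j}\star f$, since $\sigma(k_1+k_2+k_3)\le\sum_{i\le3}\sigma(k_i)$ on the support of $f$.

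\textbf{c)} \emph{The envelope.} Let $\Pi$ be the projection onto the wave numbers $|\xi|\le\delta/\eps$. The equation for $b$ is the ordinary differential equation
\[
\partial_TB=i\eps^{-2}\big(\lambda_-(k_0+\eps D)-\lambda_-(k_0)\big)B+i\,\Pi\,\mathcal C(B,B,\overline B)
\]
in $\Pi H^4$, and we take $B(0)=\Pi A(0)$. Its linear part is skew-adjoint, with symbol $-\frac i2\omega''(k_0)\xi^2+\OO(\eps|\xi|^3)$. The multiplier of the trilinear map $\mathcal C$ is bounded and equals $\nu_2(k_0)+\OO(\eps\sum\jb{\xi_i})$. So $\mathcal C$ is bounded on $H^4$ uniformly in $\eps$. Since $A$ is bounded in $H^7$, the function $\Pi A$ solves the equation up to $\OO(\eps)$ in $H^4$. By Gronwall's inequality, $B$ exists on $[0,T_0]$ and $\|B-\Pi A\|_{H^4}\lesssim\eps$. This gives \eqref{R1}, as
\[
\|b-\eps\psi_{NLS}\|_{H^{s_A}}\lesssim\eps^{1/2}\|\jb{\eps D}^{s_A}(B-A)\|\lesssim\eps^{1/2}(\eps+\eps^{s_A}).
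\]

\textbf{d)} \emph{The residual.} For $0\le a\le3$ and $p=1,2$ we have $\|\sigma^a\widehat b\|_{L^p}\lesssim\eps^{a+1/p}$. If $m$ has $n\ge2$ arguments and $|m|\lesssim\sigma^a$, Young's inequality yields
\[
\|\widehat{m[b]}\|_{L^p}\lesssim\eps^{n+a-1+1/p},\qquad p=1,2,\infty .
\]
If instead $|m|\lesssim\sigma^a/(|k|+\eps^2)$, the case $p=\infty$ yields
\[
\|m[b]\|\lesssim\eps^{n+a-2},\qquad\|m[b]\|_W\lesssim\eps^{n+a-1}|\log\eps| .
\]
Together with \eqref{m4}, these bounds prove \eqref{R2} and \eqref{R3}.

Now consider the six terms in \eqref{resid}. The first vanishes. The multiplier of the second is bounded and vanishes unless $\sigma>\delta$, so it is $\OO(\sigma^2)$. Hence the second and the fourth term are $\OO(\eps^{9/2})$ in $L^2$. They have odd degree, so $\vartheta\sim1$ on their spectrum. The third term is $-i(\sigma^2m_{4,j})[b]$. It and the fifth are $\OO(\eps^5)$, and $\vartheta^{-1}\le\eps^{-1/2}$. In the last term, \eqref{rho} takes care of $\vartheta^{-1}$. Estimating the factor of lower degree in $L^2$ and the other one in $W$ gives $\OO(\eps^{9/2}|\log\eps|)$. This proves \eqref{R4}.\qed

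\section{The error estimates}\label{err}

Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Until the last step we replace $\rho(k)$ by $\rho(k)(1-\zeta(|k|/\ell))$, where $\ell\ge10k_0+1$. This changes neither $\Psi$ nor $\Res$. The hypotheses hold uniformly in $\ell$, and so will all estimates. System \eqref{diag} is now an ordinary differential equation for real $L^2$-functions with spectrum in $[-2\ell,2\ell]$, which justifies the calculations below.

Let $U$ be the solution with $U(0)=\Psi(0)$. We measure the error by
\[
y=\Theta(D)(U-\Psi),\qquad\Theta(k)=\jb k^s/\vartheta(k),\qquad\RR=\|y\|+\eps^{9/4},
\]
where $s=s_A+N+|d|+2$ and $N$ is a large number depending only on $d$. We work on an interval $[0,t_*]\subset[0,T_0/\eps^2]$ on which
\begin{equation}\label{boot}
\|y\|\le\eps^2 .
\end{equation}
Then $e=u-\psi$ is $\OO(\eps^2)$ in $H^s$, and by \eqref{diag} $\partial_te$ is $\OO(\eps^2)$ in $H^{N+1}$. With $Z=\partial_t+(c_p-c_g)\partial_x$, Lemma \ref{lemres} implies
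\begin{equation}\label{u}
\|u\|_{W^N}+\|\partial_tu\|_W\lesssim\eps,\quad\|Zu\|_W\lesssim\eps^2,\quad\|u-b\|_{H^N}+\|\partial_t(u-b)\|_{H^N}\lesssim\eps^{3/2}.
\end{equation}
For the second bound, note that $Zb=(\partial_t-i\lambda_-)b+i(c_pD-\omega)b$ and that $|c_pk-\omega(k)|\lesssim\sigma(k)$ on $I$.

\subsection{Natural time scale of the NLS}

We first separate the interactions that lose derivatives, using a paraproduct in the manner of \cite{B81}. For a large constant $K\ge8k_0+4$ let
\[
\chi(k,l)=\zeta\Big(\frac{\jb{k+l}^\kappa}{K\jb{k-l}}\Big)\quad\text{if }d>0,\qquad\chi=0\quad\text{if }d\le0 .
\]
On the support of $\chi$, the numbers $k$ and $l$ have the same sign, are comparable, and satisfy $|k|,|l|\ge K/4$. Put
\[
p(k,l)=\rho(k)\frac{\Theta(k)}{\Theta(l)},\quad J=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\quad L_0=i\begin{pmatrix}\lambda_+&0\\0&\lambda_-\end{pmatrix},\quad L_1=iJ\,T_u(\chi p).
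\]
The other interactions of size $\eps$ take place on $\Sigma=\{(k,l):k-l\in I,\ \chi(k,l)\ne1\}$, which is bounded if $d>0$. We remove them by the transformation
\[
w=y+T_b(n)y,\qquad n_{jj'}=\frac{j(1-\chi)p}{\Delta_{jj'}+i\sigma},\qquad\Delta_{jj'}=j\omega(k)-j'\omega(l)+\omega(k-l).
\]
Here and below, $\sigma$ inside a symbol means $\sigma(k-l)$.

\begin{lemma}\label{lemden}
On $\Sigma$, off the axes, we have $|\Delta_{jj'}+i\sigma|\gtrsim\vartheta(k)^2\vartheta(l)^2$. Consequently
\begin{equation}\label{n}
|n(k,l)|\lesssim\frac1{\vartheta(k)\vartheta(l)}\lesssim\eps^{-1/2},\qquad\|w-y\|\lesssim\eps^{1/2}\|y\| .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
By oddness it suffices to consider the strip $|k-l-k_0|\le\delta$. There $|\Delta_{jj'}+i\sigma|\sim\eps+|H|$, where $H=(\Delta_{jj'},k-l-k_0)$. The axes cut the strip into three pieces, and $H$ is $C^1$ up to the boundary on each. By (A3), it can vanish only at $(0,-k_0)$ and $(k_0,0)$. At these points the limits of $\Delta_{jj'}$ have the form $\pm\omega(0^+)\pm\omega_0+\omega_0$, so in case (N) $H$ has no zero. In case (R) the Jacobian of $H$ at these points is $j'\omega'(l)-j\omega'(k)=\pm c_g\pm\omega'(0)\ne0$. Hence $|H|\gtrsim\min(1,|k|,|l|)$ on bounded sets. Large $|k|$ occur only if $d\le0$. Then $\omega'$ is bounded, and (A3) gives $|H|\gtrsim1$ for such $k$.

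This proves the first claim. The bounds \eqref{n} follow from \eqref{rho} and \eqref{young}, since $\max(|k|,|l|)\ge k_0/4$ on $\Sigma$.\qed

\begin{lemma}\label{lemnf}
We have $\partial_tw=(L_0+L_1)w+F$, where
\begin{equation}\label{F}
F=T_b(n)\vartheta Y-T_b(\sigma n)y+F_0,\qquad\|Y\|\lesssim\eps\RR,\quad\|F_0\|\lesssim\eps^2\RR .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
The error solves
\begin{equation}\label{yeq}
(\partial_ty-L_0y)_j=\Theta\big(\tfrac{ij}2\rho(u^2-\psi^2)-\Res_j\big),
\end{equation}
and
\[
\tfrac12(u^2-\psi^2)=T_u(\chi)e+T_b(1-\chi)e+T_{\psi-b}(1-\chi)e+T_e(\tfrac12-\chi)e .
\]
The last two terms are $\OO(\eps^2\|y\|)$ in $H^{s+d}$. For $d\le0$ this is immediate from \eqref{R3} and \eqref{boot}. For $d>0$ the third term has bounded spectrum, so \eqref{R3} applies again. In the fourth we may replace the symbol by its symmetrization $\frac12(1-\chi(k,l)-\chi(k,\eta))$, where $\eta=k-l$. This vanishes unless $\jb l^\kappa\lesssim\jb\eta$ and $\jb\eta^\kappa\lesssim\jb l$. In that region
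$\jb k^{s+d}\lesssim\jb l^s\jb\eta^{d/\kappa}+\jb\eta^s\jb l^{d/\kappa}$,
which gives the bound $\|e\|_{H^s}\|e\|_{W^{d/\kappa}}\lesssim\|e\|_{H^s}^2$. By \eqref{rho} and \eqref{R4} we arrive at
\[
\partial_ty=(L_0+L_1)y+iJ\,T_b((1-\chi)p)y+\OO(\eps^2\RR).
\]
Next, with $\dot b=(\partial_t-i\lambda_-)b$,
\[
\partial_tT_b(n)+[T_b(n),L_0]=T_b\big((-i\Delta_{jj'}n_{jj'})\big)+T_{\dot b}(n)=-iJ\,T_b((1-\chi)p)-T_b(\sigma n)+T_{\dot b}(n).
\]
Combining the two identities yields
\[
F=T_b(n)(\partial_ty-L_0y)-T_b(\sigma n)y+T_{\dot b}(n)y-L_1T_b(n)y+\OO(\eps^2\RR).
\]
The third term is $\OO(\eps^{5/2}\|y\|)$ by \eqref{R2}. The fourth is $\OO(\eps^2\|y\|)$, because it involves only a bounded set of wave numbers on which $\vartheta=1$. Finally, let $Y$ be $\vartheta^{-1}(\partial_ty-L_0y)$, restricted to the wave numbers $l$ that occur in $\Sigma$. Then \eqref{yeq}, \eqref{rho} and \eqref{R4} give $\|Y\|\lesssim\eps\|y\|+\eps^{15/4}$.\qed

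\subsection{Energy equivalence}

\emph{The weight.} Let $M\ge1$ be a constant, to be fixed in Lemma \ref{lemhigh}, and let $\eps\le M^{-2}$. Constants that depend on $M$ are denoted by $C_M$. We set
\begin{gather*}
a_1=\eps\big((1-\partial_X^2)B\big)(\eps x,\eps^2t)\,e^{i\theta},\qquad a_2=M\Lambda^N(u-b),\qquad h=\eps^{-1}\big(|a_1|^2+|a_2|^2\big),\\
\phi(x)=\int\arctan\big(\eps(x-x')\big)h(x')\,dx',\qquad g=(\partial_x\phi)^{1/2}.
\end{gather*}
By \eqref{R1} and \eqref{u}, $\|h\|_{L^1}\lesssim1$ and $\|\partial_th\|_{L^1}\le C_M\eps^2$. So there is a constant $C_0$ with
\begin{equation}\label{phi}
|\phi|\le C_0-1,\qquad g^2\lesssim\eps,\qquad|\partial_t\phi|\le C_M\eps^2 .
\end{equation}

\emph{The splitting.} Let $P_\pm$ be the Fourier projection onto $\pm[0,\delta]$ in case (R), and zero in case (N). Let $P_\infty$ be the projection onto $|k|\ge K/4$ if $d>0$, and zero otherwise. Write $w^\pm=P_\pm w$, $w^\infty=P_\infty w$ and $w^m=w-w^+-w^--w^\infty$. Since $L_1=P_\infty L_1P_\infty$, these parts are coupled only through $F$. Each wave receives the weight that decreases along its path:
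\[
\phi_j^0=C_0+\sign(\lambda_j'(0))\,\phi,\qquad
\phi_j^\infty=\begin{cases}C_0+\sign(\lambda_j'(K))\,\phi&\text{if }d>1,\\1&\text{if }d\le1.\end{cases}
\]

\emph{The energy.} We define
\[
\EE=E_0+\|w^m\|^2+E_\infty,\qquad E_0=\sum_{j,\pm}(w_j^\pm,\phi_j^0w_j^\pm),\qquad E_\infty=\sum_\mu\re(Q^\mu w^\infty,\phi_\mu^\infty w^\infty).
\]
The operator $Q^\mu$ is needed only for $d>0$. It is the projection $\Pi^\mu$ onto the component $\mu$, plus two corrections:
\[
Q^\mu=\Pi^\mu+T_u(q^\mu)+u\,\beta^\mu(D)\,u\,\mathbb E,\qquad\mathbb E=\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
where $u$ acts by multiplication and
\begin{gather*}
q^\mu_{jj'}(k,l)=\mu\chi(k,l)\frac{\delta_{j\mu}\,p(k,l)-\delta_{j'\mu}\,p(l,k)}{\Gamma_{jj'}(k,l)},\qquad\Gamma_{jj'}=j\omega(k)-j'\omega(l)+c_p(k-l),\\
\beta^\mu(k)=\frac{\chi(k,k)\rho(k)}{2\omega(k)}\sum_{j,j'}jj'q^\mu_{jj'}(k,k).
\end{gather*}

\begin{lemma}\label{lemeq}
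Let $K$ be sufficiently large. If $d>0$, then $q^\mu$ is a real $C^1$ symbol, $(q^\mu)^*=q^\mu$, and
\begin{equation}\label{sym}
|q^\mu|\lesssim1,\quad|\nabla q^\mu|\lesssim\jb l^{-\kappa},\quad|\chi p|\lesssim\jb l^d,\quad|\nabla^a(\chi p)|\lesssim\jb l^{2r}\quad(a=1,2,3).
\end{equation}
For every $d$ we have $\EE\sim\|y\|^2$.
\end{lemma}

\noindent\textbf{Proof.}
Reality and symmetry can be read off the definition. On the support of $\nabla\chi$ we have $\jb{k-l}\sim\jb l^\kappa$, so all derivatives of $\chi$ are $\OO(\jb l^{-\kappa})$. With (A1) this gives the bounds for $\chi p$. On the support of $\chi$ we have $|k-l|\lesssim\jb l^\kappa/K$. For large $K$ it follows that $|\Gamma_{j,-j}|\gtrsim\jb l^d$, while $|\nabla\Gamma_{j,-j}|\lesssim\jb l^{2r}$. This settles the off-diagonal entries of $q^\mu$. The only nonzero diagonal entry is
\[
q^\mu_{\mu\mu}=\mu\chi\cdot\frac{(\rho\jb\cdot^{2s})^{[1]}(k,l)}{\jb k^s\jb l^s}\cdot\frac1{\mu\omega^{[1]}(k,l)+c_p}.
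\]
The middle factor is $\OO(\jb l^{d-1})$, and the last denominator has modulus $\gtrsim\jb l^{2r}$ by \eqref{cp}. Both have gradient $\OO(\jb l^{d-2})$. This proves \eqref{sym}.

In particular, $\beta^\mu$ and its derivative are bounded, and $Q^\mu-\Pi^\mu=\OO(\eps)$ on $L^2$. The weights lie between $1$ and $2C_0$. Hence $\EE\sim\|w\|^2$, and $\|w\|\sim\|y\|$ by \eqref{n}.\qed

\subsection{Closing the energy estimates}

Two lemmas remain, one for the long waves and one for the short waves. We write $\DD=\|gw^+\|+\|gw^-\|$ and $P_*=1-P_+-P_-$.

\begin{lemma}\label{lemlow}
For some $c>0$ we have
\[
\|P_*F\|\lesssim\eps\DD+\eps^2\RR,\qquad\partial_tE_0\le-c\DD^2+C_M\eps^2\RR^2 .
\]
\end{lemma}

\begin{lemma}\label{lemhigh}
If $M$ is sufficiently large, then $\partial_tE_\infty\le C_M\eps^2\|w\|^2+C\|P_\infty F\|\|w\|$.
\end{lemma}

Before proving them we draw the conclusion.

\begin{corollary}\label{cor}
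As long as \eqref{boot} holds, $\partial_t\EE\le C_M\eps^2(\EE+\eps^{9/2})$.
\end{corollary}

\noindent\textbf{Proof.}
Since $\partial_t\|w^m\|^2\le2\|P_*F\|\|w\|$ and $\|P_\infty F\|\le\|P_*F\|$, the two lemmas give
\[
\partial_t\EE\le-c\DD^2+C\eps\RR\DD+C_M\eps^2\RR^2\le C_M'\eps^2\RR^2 .
\]
Now apply Lemma \ref{lemeq}.\qed

\medskip
Both lemmas rest on the following properties of the weight.

\begin{lemma}\label{lemw}
Let $z,z'\in H^\infty(\R)$.
\begin{itemize}
\item[\textbf{a)}] $\|g\gamma(D)z\|\le(\|\gamma\|_\infty+\|\gamma'\|_\infty)\|gz\|$.
\item[\textbf{b)}] Let $r_1,r_2\ge0$ and $\gamma\in C^3(\R)$ with $|\gamma'|+|\gamma''|+|\gamma'''|\lesssim\jb k^{r_1+r_2}$. Then
\[
|([\gamma(D),\phi]z,z')|\lesssim\|g\Lambda^{r_1}z\|\,\|g\Lambda^{r_2}z'\| .
\]
If moreover $r_1=r_2$ and $\gamma'\gtrsim\jb k^{2r_1}$, then $(i[\gamma(D),\phi]z,z)\gtrsim\|g\Lambda^{r_1}z\|^2$.
\item[\textbf{c)}] Suppose that, for $k-l\in I$ and $l$ in the spectrum of $z$, the symbol $q$ is $\OO(1)$ and is Lipschitz in $l$ with constant $\OO(\eps^{-1})$. Then
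\[
\|T_b(q)z\|+\eps^{-1}\|T_b(\sigma q)z\|\lesssim\eps^{1/2}\|gz\| .
\]
\item[\textbf{d)}] If $|q|+|\partial_lq|\lesssim\jb{k-l}^{N-1}$, then $\|T_u(q)z\|\lesssim M^{-1}\|gz\|$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
It suffices to prove a) and b) for $\phi=\arctan(\eps x)$. The general case follows by translation, integration against $h$ and the Cauchy--Schwarz inequality. For this $\phi$ write $z=(1-i\eps x)z_1$, and likewise for $z'$. Then
\[
\|gz\|=\eps^{1/2}\|z_1\|,\qquad\widehat z=(1+\eps\partial_k)\widehat z_1,\qquad\widehat{g^2}(\eta)=\tfrac12e^{-|\eta|/\eps}.
\]

\textbf{a)} This follows from $\gamma\widehat z=(1+\eps\partial_k)(\gamma\widehat z_1)-\eps\gamma'\widehat z_1$.

\textbf{b)} Suppose that $|q|+\eps|\nabla q|+\eps^2|\partial_k\partial_lq|\le\alpha e^{|k-l|/2\eps}$. Then $(1-\eps\partial_k)(1-\eps\partial_l)\big(qe^{-|k-l|/\eps}\big)$ is a measure bounded by $C\alpha\big(e^{-|k-l|/2\eps}+\eps\delta_0(k-l)\big)$, where $\delta_0$ is the Dirac mass. Integration by parts and Young's inequality give
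\begin{equation}\label{g2}
|(T_{g^2}(q)z,z')|\lesssim\alpha\eps\|z_1\|\|z_1'\|=\alpha\|gz\|\|gz'\| .
\end{equation}
Now $i[\gamma(D),\phi]=T_{g^2}(\gamma^{[1]})$. For $q=\gamma^{[1]}\jb k^{-r_2}\jb l^{-r_1}$, the functions $q$, $\nabla q$ and $\partial_k\partial_lq$ are bounded by a power of $\jb{k-l}$. So \eqref{g2} holds with $\alpha\lesssim1$, which is the upper bound. For the lower bound take $q=\gamma^{[1]}/\sqrt{\gamma'(k)\gamma'(l)}-1$. This symbol obeys the same bounds and vanishes for $k=l$, so $\alpha\lesssim\eps$. Hence
\[
(i[\gamma(D),\phi]z,z)=(1+\OO(\eps))\,\|g\sqrt{\gamma'}(D)z\|^2,
\]
and a) finishes the argument.

\textbf{c), d)} We claim that $|a|^2\le\eps h$ implies
\begin{equation}\label{trace}
\|T_a(q)z\|^2\lesssim S\,\|gz\|^2,\qquad S=\sup_k\int\big(|q|^2+\eps^2|\partial_lq|^2\big)dl .
\end{equation}
Indeed, write $q(k,l)=\int\check q(k,x')e^{i(k-l)x'}dx'$. Then $\int(1+\eps^2x'^2)|\check q|^2dx'\lesssim S$, and
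\[
\widehat{T_a(q)z}(k)=\int\check q(k,x')\,\big(a(\cdot+x')z\big)^{\wedge}(k)\,dx' .
\]
By Cauchy--Schwarz in $x'$ and Plancherel in $k$,
\[
\|T_a(q)z\|^2\lesssim S\iint\frac{|a(x+x')|^2}{1+\eps^2x'^2}\,|z(x)|^2\,dx'dx\le S\,\|gz\|^2 .
\]
For c), extend $q(k,\cdot)$ to $\R$ with the same bounds. The positive frequency part $b_+$ of $b$ satisfies $(1+\eps^{-2}(D-k_0)^2)b_+=a_1$. So $T_{b_+}(q)$ and $T_{b_+}(\eps^{-1}\sigma q)$ are of the form $T_{a_1}(\tilde q)$, where $\tilde q$ is the symbol divided by $1+\eps^{-2}(k-l-k_0)^2$. In both cases $S\lesssim\eps$. The negative frequency part is treated in the same way with $\overline{a_1}$.

For d), write $T_u(q)=T_b(q)+M^{-1}T_{a_2}(\jb{k-l}^{-N}q)$, and use c), \eqref{trace} and $\eps^{1/2}\le M^{-1}$.\qed

\medskip\noindent
\textbf{Proof of Lemma \ref{lemlow}.}
In case (N) we have $E_0=\DD=0$ and $n=\OO(1)$, so the claim follows from \eqref{F} and \eqref{R2}. Assume (R). By \eqref{n}, $n=\OO(1)$ where $|k|,|l|\ge\delta/2$. Where $|k|\le\delta$ or $|l|\le\delta$ we have $\chi=0$ and, off the axes,
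\begin{equation}\label{nlip}
|n|+\eps|\nabla n|\lesssim\eps^{-1/2}.
\end{equation}
This holds because the logarithmic derivatives of $\Theta$ and of $\Delta_{jj'}+i\sigma$ are $\OO(\eps^{-1})$, and $|\rho'|\lesssim\eps^{-1}\vartheta^2$ there.

Since $n\vartheta(l)=\OO(1)$ for $|k|\ge\delta$, all parts of $P_*F$ are $\OO(\eps^2\RR)$ except $T_b(\sigma n)P_\pm y$. For these, Lemma \ref{lemw} c), \eqref{n} and \eqref{phi} give
\[
\|T_b(\sigma n)P_\pm y\|\lesssim\eps\|gP_\pm y\|\le\eps\DD+\eps\|g\|_\infty\|w-y\|\lesssim\eps\DD+\eps^2\RR .
\]
This is the first claim.

Next let $n^\pm=\one_{\pm k>0}\,(1-\zeta(2|k|/\delta))\,n$. Then
\[
P_\pm F=T_b(n^\pm)\vartheta Y-T_b(\sigma n^\pm)y+\OO(\eps^2\RR).
\]
As $\rho(0^+)=0$, the symbol $n^\pm$ is continuous at $k=0$. By \eqref{nlip}, Lemma \ref{lemw} c) therefore applies to $\eps^{1/2}(n^\pm)^*$. Passing to the adjoints, we obtain
\[
|(P_\pm F,z)|\lesssim\eps\RR\|gz\|+\eps^2\RR\|z\| .
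\]
Now $\partial_tw_j^\pm=i\lambda_jw_j^\pm+P_\pm F_j$. In this equation we may replace $\lambda_j$ by a $C^3$ extension $\gamma$ of its restriction to $\pm(0,\delta]$, with $|\gamma'|\sim1$ and bounded $\gamma'',\gamma'''$. Thus
\[
\partial_t(w_j^\pm,\phi_j^0w_j^\pm)=-(i[\gamma(D),\phi_j^0]w_j^\pm,w_j^\pm)+(w_j^\pm,\partial_t\phi_j^0\,w_j^\pm)+2\re(P_\pm F_j,\phi_j^0w_j^\pm).
\]
By Lemma \ref{lemw} b) and the choice of the sign in $\phi_j^0$, the first term is at most $-c\|gw_j^\pm\|^2$. Summing and using \eqref{phi}, we get $\partial_tE_0\le-c\DD^2+C\eps\RR\DD+C_M\eps^2\RR^2$. The second claim follows with a smaller $c$.\qed

\medskip\noindent
\textbf{Proof of Lemma \ref{lemhigh}.}
We may assume $d>0$. The function $z=w^\infty$ solves $\partial_tz=Lz+P_\infty F$ with $L=L_0+L_1$. This remains true if we change $\lambda_j$ on $|k|<K/4$. So we may assume that $\lambda_j\in C^3(\R)$ and, if $d>1$, that $|\lambda_j'|\sim\jb k^{2r}$ on all of $\R$. Both are possible by (A1) when $K$ is large. We drop the index $\mu$ and denote the three parts of $Q$ by $\Pi$, $Q_1$, $Q_2$. Then
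\begin{equation}\label{dE}
\begin{aligned}
\partial_t(Qz,\phi^\infty z)={}&\big((\partial_tQ+QL+L^*Q)z,\phi^\infty z\big)+\big(Qz,[\phi^\infty,L]z\big)\\
&+\OO\big(C_M\eps^2\|z\|^2+\|P_\infty F\|\|z\|\big).
\end{aligned}
\end{equation}

\textbf{a)} \emph{The cancellations.} We say that $T_u(\tilde q)$ has \emph{order} $m$ if $|\tilde q|+|\nabla\tilde q|\lesssim\jb l^m\jb{k-l}^{C}$, with an exponent $C$ that depends only on $d$. By Peetre's inequality, the adjoint has the same order, and composition with $\Lambda^\alpha$ on either side adds $\alpha$ to the order. By \eqref{sym} and (A1), the operators $Q_1$, $L_1$ and $[u,L_0]$ have the orders $0$, $d$ and $2r$. A \emph{remainder} is a finite sum of products $TT'$ of two such operators whose orders add up to at most $2r$. We write $\equiv$ for equality up to a remainder, and we claim that
\begin{equation}\label{cancel}
\partial_tQ+QL+L^*Q\equiv T_{Zu}(q)+\partial_tQ_2 .
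\end{equation}

First, $\Pi$ commutes with $L_0$. Next,
\[
\partial_tQ_1+[Q_1,L_0]=T_{Zu}(q)+T_u\big((-i\Gamma_{jj'}q_{jj'})\big),
\]
and by the definition of $q$ the last term is exactly $-\Pi L_1-L_1^*\Pi$. The terms cubic in $u$ vanish, since $\mathbb EJ=0$ implies $Q_2L_1=L_1^*Q_2=0$.

This leaves the quadratic terms. Put $q_0(k)=q(k,k)$ and $p_0(k)=\chi(k,k)\rho(k)$. By \eqref{sym} and the mean value theorem, $Q_1-u\,q_0(D)$ has order $-\kappa$, and $L_1-iJp_0(D)u$ has order $2r$. Since $d-\kappa=2r$, we find
\[
Q_1L_1+L_1^*Q_1+[Q_2,L_0]\equiv u\,\Big(ip_0\,(q_0J-J^Tq_0)+\beta\,[\mathbb E,L_0]\Big)\,u .
\]
The matrix $q_0$ is real and symmetric. On $|k|\ge K/4$, which contains the supports of $p_0$ and $\beta$, we therefore have
\[
q_0J-J^Tq_0=\sum_{j,j'}jj'(q_0)_{jj'}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
[\mathbb E,L_0]=-2i\omega\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
So the bracket vanishes by the definition of $\beta$, and \eqref{cancel} is proved.

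The right-hand side of \eqref{cancel} is $\OO(\eps^2)$ on $L^2$, by \eqref{u} and \eqref{young}. For a product $TT'$ in a remainder, with $T'$ of order $m'$, we write
\begin{equation}\label{split}
(TT'z,z')=\big((\Lambda^{r-m'}T'\Lambda^{-r})\Lambda^rz,\ (\Lambda^{m'-r}T^*\Lambda^{-r})\Lambda^rz'\big).
\end{equation}
Both operators in parentheses have order $0$. Only finitely many of them occur, and we fix $N\ge r$ so that $N-1$ exceeds all their exponents $C$.

If $d\le1$, then $r=0$ and $\phi^\infty=1$. By \eqref{split}, \eqref{young} and \eqref{u}, every remainder is then $\OO(\eps^2)$ on $L^2$, and the lemma follows from \eqref{dE}.

\textbf{b)} \emph{Absorption of the remainder.} Let $d>1$ and put $|z|_g=\|g\Lambda^rz\|$. Lemma \ref{lemw} b) with $r_1=r$ and $r_2=0$ gives $\|[\Lambda^r,\phi]z\|\lesssim|z|_g$, whence $|\phi^\infty z|_g\lesssim|z|_g$. By \eqref{split} and Lemma \ref{lemw} d), the first term on the right of \eqref{dE} is therefore
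\[
\OO\big(M^{-2}|z|_g^2+\eps^2\|z\|^2\big).
\]
For the second term we use the representation
\[
T_u(\tilde q)=\int\widehat u(\eta)\,e^{i\eta x}\,\tilde q(D+\eta,D)\,d\eta .
\]
The factor $e^{i\eta x}$ commutes with $\phi$, and $|e^{i\eta x}z|_g\lesssim\jb\eta^r|z|_g$ by Lemma \ref{lemw} a). We apply Lemma \ref{lemw} a) and b) to the multipliers $\tilde q(D+\eta,D)$, using \eqref{sym} and $\|u\|_{W^N}\lesssim\eps$. Since $Q_2$ is a product of two such operators, we obtain
\[
|(Q_1+Q_2)z|_g\lesssim\eps|z|_g,\qquad|(z',[\phi,L_1]z)|\lesssim\eps|z'|_g|z|_g,\qquad|(z',[\phi,L_0]z)|\lesssim|z'|_g|z|_g .
\]
The lower bound in Lemma \ref{lemw} b) now gives
\[
\re\big(Q^\mu z,[\phi_\mu^\infty,L]z\big)=-\big(i[\lambda_\mu(D),\phi_\mu^\infty]z_\mu,z_\mu\big)+\OO(\eps|z|_g^2)\le-c|z_\mu|_g^2+C\eps|z|_g^2 .
\]
Summing \eqref{dE} over $\mu$, we conclude that
\[
\partial_tE_\infty\le(-c+CM^{-2}+C\eps)\,|z|_g^2+C_M\eps^2\|z\|^2+C\|P_\infty F\|\|z\| .
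\]
The constants $c$ and $C$ do not depend on $M$, and $\eps\le M^{-2}$. So the first term is nonpositive once $M$ is large.\qed

\medskip\noindent
\textbf{Proof of Theorem \ref{main}.}
We have $\EE(0)=0$. Corollary \ref{cor}, Gronwall's inequality and Lemma \ref{lemeq} give $\|y\|\le C\eps^{9/4}$ on $[0,t_*]$, with $C$ independent of $t_*$ and $\ell$. For small $\eps_0$ this is at most $\eps^2/2$. By continuity, the solution $U^\ell$ of the truncated system exists on $[0,T_0/\eps^2]$ and satisfies
\begin{equation}\label{final}
\|U^\ell(t)-\Psi(t)\|_{H^s}\le C\eps^{9/4}.
\end{equation}

It remains to let $\ell\to\infty$. By \eqref{diag}, $\partial_tU^\ell$ is bounded in $L^2$. The Arzel\`a--Ascoli theorem provides a subsequence that converges weakly in $H^s$ for every $t$. The limit $U$ satisfies \eqref{final} and is Lipschitz in $t$ with values in $L^2$. As $s>s_A$, it is continuous with values in $H^{s_A}$. For each $t$ the convergence is locally uniform in $x$, so $(u^\ell)^2\to u^2$ weakly in $L^2$. Testing the time-integrated system against $L^2$-functions with bounded spectrum, we see that $U$ solves \eqref{diag} with the original $\rho$. Finally, \eqref{final}, \eqref{R3} and \eqref{R1} give
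\[
\|u-\eps\psi_{NLS}\|_{H^{s_A}}\le\|u-\psi\|_{H^{s_A}}+\|\psi-b\|_{H^{s_A}}+\|b-\eps\psi_{NLS}\|_{H^{s_A}}\lesssim\eps^{3/2}.
\]
Returning to the original frame does not change these norms.\qed

\section{Discussion}

Every system to which the theorem of \cite{H20} applies is covered, including the beam equation and the water wave models with surface tension or an ice cover considered there. Some assumptions of \cite{H20} were not needed. We did not use $\omega''(k_0)\ne0$, the non-resonance of the fifth harmonic, or the condition $\omega(0^\pm)\ne2\omega_0+j\omega(2k_0)$, which belongs to the second normal form transformation. Three derivatives of the symbols suffice for every $d$, in place of $\max\{5,\lceil d\rceil+1\}$.

If $\omega(0^+)=\pm2\omega_0$, then $\Delta_{jj'}$ can vanish along a curve that leaves the axes. The imaginary part $i\sigma$ of the denominator and the weight $\phi$ take care of this case without any separate argument.

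The method depends on the packet being square integrable on the line, since this is what keeps $\phi$ bounded. It therefore does not apply to spatially periodic envelopes.

\end{document}
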